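# Entropy production across a semipermeable interface with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A semipermeable interface contributes to the entropy production of a diffusing particle through the product of the interfacial flux and the logarithm of the density ratio. This term is known to be nonnegative on average when permeation is Markovian. In this paper we allow crossings to be triggered by an arbitrary stationary sequence of local time thresholds, which may be non-exponential and correlated. We show that, in any dimension and under time-dependent driving, the interfacial entropy satisfies an exact fluctuation relation of its own. The resulting second law contains the Markovian inequality as a special case. We also identify the total entropy with the log ratio of forward and backward path probabilities. For free diffusion across a symmetric interface with independent thresholds, we prove that the instantaneous interfacial rate can be negative unless the thresholds are exponential. Finally, we determine the least interfacial entropy production on a circle with any number of membranes, at a given current and crossing rate. The optimal bound is cubic in the current, whereas its Markovian counterpart is quadratic.

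## I. INTRODUCTION

Stochastic thermodynamics assigns an entropy to individual trajectories and replaces the second law by exact fluctuation relations [1]. For Markov processes, the average entropy production splits into nonnegative contributions from the various transport mechanisms. With memory, there is no general reason for an individual contribution to have a definite sign.

In this paper we examine this issue for diffusion through a semipermeable interface. Bressloff [2] showed that the interface adds to the average entropy production rate a term of the form flux times log density ratio. Its positivity follows from the classical permeability law, which describes snapping out Brownian motion (BM) with exponential local time thresholds [3]. Encounter-based models allow other threshold distributions [4,5], for which that law fails. Ref. [2] did not treat their thermodynamics. It also left open, even for exponential thresholds, whether the stochastic entropy is a log ratio of path probabilities.

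In Sect. II we formulate fluctuation relations that settle both questions for all stationary threshold sequences of finite mean. Our interfacial entropy is modeled on the partial entropy production that Shiraishi and Sagawa introduced for Markov jump processes [6]. Here no Markov property is needed. Earlier theories with memory address the total entropy of semi-Markov processes [7] and of jump processes with a Fourier embedding [8]. A relative entropy correction similar to ours appears for Markovian embeddings of a bath [9], and negative rates are a known signature of memory [10].

In Sect. III we turn to stationary transport on a circle. For Markov jumps, entropy production is bounded below by a multiple of the squared current divided by the activity [11]. We show that memory destroys this bound at the interface, and derive the optimal inequality that replaces it.

Finally, in Sect. IV we prove the fluctuation relations by reversing individual trajectories. The argument rests on a product-form invariant measure, a feature also found in other diffusions with a variable driven by local time [12].

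## II. DIFFUSION ACROSS AN INTERFACE WITH MEMORY

### A. Stationary threshold sequences

Let a compact smooth hypersurface $\mathcal S$ divide $\mathbb R^d$, or a flat torus, into open sets $\Omega_\pm$, each with boundary $\mathcal S$. A particle with diffusivity $D$ at temperature $T$ ($k_B=1$) is subject to a smooth force $F(x,t)$, bounded together with its derivatives. The force need not be conservative. Setting $b=DF/T$, the particle undergoes reflected diffusion between crossings:

$$
dX=b\,dt+\sqrt{2D}\,dW+D\,\mathbf n\,d\ell,\qquad 
\ell(t)=\lim_{\epsilon\to0}\frac1\epsilon\int_0^t 1\{\mathrm{dist}(X(s),\mathcal S)\le\epsilon\}\,ds. \tag{1}
$$

Here $\mathbf n$ is the unit normal pointing into the occupied side, and $\ell$ is the boundary local time.

Crossings are prescribed by a random function $\xi:\mathbb R\to\{\pm1\}$, independent of $W$, which we call the switching sequence. At time $t$ the particle is on side $\xi(\ell(t))$. It thus crosses, at its current position, whenever $\ell$ reaches a jump of $\xi$. The intervals on which $\xi$ is constant are called runs, and their lengths are the thresholds.

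We assume only that the law $\mu$ of $\xi$ is stationary, that almost every realization has jumps, and that the mean number $\nu$ of jumps of each sign per unit length is finite. Write $\pi_\pm=\mu\{\xi(0)=\pm1\}=\nu m_\pm$, where $m_\pm$ are the mean thresholds.

Let $p(x,t)$ be the density of $X(t)$, with limits $p^\pm$ on the two sides of $\mathcal S$. Let $\mathcal J(y,t)$ be the net rate of crossings from $\Omega_-$ to $\Omega_+$ per unit area. Independent exponential thresholds give $\mathcal J=p^-/m_--p^+/m_+$. This is the model of Ref. [2], with permeability $\kappa_0=2/m_-$ and bias $\sigma=m_-/m_+$. The encounter-based model [5] has independent thresholds, each a geometric sum of rounds.

The pair $(X(t),\omega_t)$ is Markovian, where $\omega_t(z)=\xi(\ell(t)+z)$, $z\geq0$, is the unread part of the sequence. Let $\rho(x,\omega,t)$ be its density with respect to $dx\,\mu(d\omega)$ on the set $\{x\in\Omega_{\omega(0)}\}$. We take the initial $\rho$ to be bounded, and bounded away from zero for $x$ in compact sets. Define

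$$
q(x,t)=\frac{p(x,t)}{\pi_\pm}\ \ (x\in\Omega_\pm),\qquad 
k(t)=\ln\frac{\rho(X(t),\omega_t,t)}{q(X(t),t)},\qquad \mathcal K(t)=\langle k(t)\rangle .
$$

Thus $\mathcal K\ge0$ is the mean relative entropy of the upcoming thresholds, given the position, with respect to their stationary law on that side. We assume $\mathcal K(0)<\infty$, and call the initial state *uncorrelated* if $k(0)=0$.

### B. Entropy production and fluctuation relations

The interfacial rate of Ref. [2], including its bias correction, is

$$
\mathcal I_{\rm int}(t)=\int_{\mathcal S}\mathcal J(y,t)\ln\frac{q^-(y,t)}{q^+(y,t)}\,dy. \tag{2}
$$

For smooth $p$, the total rate is still $\int |J|^2/(Dp)\,dx+\mathcal I_{\rm int}$, where $J$ is the bulk flux. This is because the integration by parts in Ref. [2] uses only flux continuity. However, $\mathcal J$ need no longer have the sign of $q^--q^+$.

Let $j=\pm\mathcal J$ be the net flux into the occupied side $\Omega_\pm$. We define the stochastic interfacial entropy by

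$$
S^{\rm int}(t)=\sum_{\text{crossings in }[0,t]}\ln\frac{q^{\rm before}}{q^{\rm after}}-\int_0^t\frac{j(X(s),s)}{p(X(s),s)}\,d\ell(s). \tag{3}
$$

The two values of $q$ are taken at the place and time of the crossing. Note that Eq. (3) involves only the trajectory and the observable quantities $p$, $\mathcal J$ and $\pi_\pm$.

Our first result is the following. *For every stationary $\mu$, and every force and initial state as above,*

$$
\big\langle e^{-S^{\rm int}(t)-k(0)}\big\rangle=\big\langle e^{-S^{\rm int}(t)-k(0)+k(t)}\big\rangle=1,\qquad 
\langle S^{\rm int}(t)\rangle=\int_0^t\mathcal I_{\rm int}(s)\,ds. \tag{4}
$$

*Moreover, for all $0\le s\le t$,*

$$
\int_s^t\mathcal I_{\rm int}(t')\,dt'\ \ge\ \mathcal K(t)-\mathcal K(s). \tag{5}
$$

For an uncorrelated initial state, the accumulated interfacial entropy is therefore nonnegative on average, and $\mathbb P[S^{\rm int}\le-a]\le e^{-a}$. If the thresholds are also independent and exponential, then $k(t)=0$ at all times. In that case Eq. (5) reduces to the inequality $\mathcal I_{\rm int}\ge0$ of Ref. [2].

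The second result concerns the total entropy. Let $\mathcal P$ be the path law for an uncorrelated initial state. Let $\widehat{\mathcal P}$ be the law of the backward experiment, which starts uncorrelated from $p(\cdot,t)$, with force $F(x,t-s)$ and switching sequence $\xi(-z)$. *Then*

$$
\ln\frac{d\mathcal P[X(\cdot)]}{d\widehat{\mathcal P}[X(t-\cdot)]}
=\ln\frac{p(X(0),0)}{p(X(t),t)}+\frac1T\int_0^tF\circ dX+\ln\frac{\pi_{\xi(\ell(t))}}{\pi_{\xi(0)}}=:S^{\rm tot}(t). \tag{6}
$$

The three terms are the change in system entropy, the heat divided by $T$, and the contribution of the chemical potential step. It follows that $\langle e^{-S^{\rm tot}}\rangle=1$. For independent thresholds, $\xi(-z)$ has law $\mu$, so the backward experiment uses the same membrane. Equations (4)–(6) are proved in Sect. IV.

### C. Instantaneous rate for pure diffusion

We now show that $\mathcal K$ cannot be dropped from Eq. (5). Take $F=0$ on $\mathbb R$ with $\mathcal S=\{0\}$ and an uncorrelated initial state. Suppose that $\xi$ and $-\xi$ have the same law, and let $C(z)=\langle\xi(0)\xi(z)\rangle$. This function is Lipschitz because $\nu<\infty$.

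*For any fixed $t>0$, the inequality $\mathcal I_{\rm int}(t)\ge0$ holds for all initial densities if and only if $C$ is an exponential.*

The process $|X|$ is a reflected BM independent of $\xi$. Let $g$ be the free heat kernel at time $t$. Starting from $x_0>0$, the joint density of $(|X|,\ell)$ is [4]

$$
[g(x-x_0)-g(x+x_0)]\,\delta(\ell)-2D\,g'(x+x_0+D\ell).
$$

Put $u_0(x)=p(x,0)-p(-x,0)$ and $v(x)=\int_0^\infty u_0(x_0)g(x+x_0)\,dx_0$. The difference $p(x,t)-p(-x,t)$ is obtained by integrating the joint density against $u_0(x_0)C(\ell)$. Evaluating this difference and its derivative at $x=0^+$, with one integration by parts, gives

$$
p^--p^+=2D\int_0^\infty C(\ell)\,v'(D\ell)\,d\ell,\qquad 
\mathcal J=-D\int_0^\infty C'(\ell)\,v'(D\ell)\,d\ell. \tag{7}
$$

If $C(z)=e^{-cz}$, then $\mathcal J=c(p^--p^+)/2$ and $\mathcal I_{\rm int}\ge0$.

Otherwise, the two expressions in Eq. (7) are linearly independent functionals of $u_0$. Indeed, suppose that $\phi=c_1C+c_2C'$ satisfies $\int\phi(\ell)g'(D\ell+x_0)\,d\ell=0$ for all $x_0>0$. Integrating in $x_0$ shows that the Laplace transform of $\phi(\ell)e^{-D\ell^2/4t}$ vanishes. Hence $\phi=0$, which forces $c_1=c_2=0$.

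We can thus choose a smooth, compactly supported $u_0$ for which $\mathcal J$ and $p^--p^+$ have opposite signs. Adding a small multiple of its odd extension to a positive even density gives $\mathcal I_{\rm int}(t)<0$, as claimed.

For independent thresholds with common law $\psi$ and mean $m$, summing over the number of switches yields the Laplace transform

$$
\widetilde C(\lambda)=\frac1\lambda-\frac{2}{m\lambda^2}\,\frac{1-\widetilde\psi(\lambda)}{1+\widetilde\psi(\lambda)}. \tag{8}
$$

If this equals $1/(\lambda+c)$, then the limit $\lambda\to\infty$ gives $c=2/m$, and hence $\widetilde\psi=1/(1+m\lambda)$. Every non-exponential threshold law therefore allows a negative instantaneous rate.

## III. MINIMUM ENTROPY PRODUCTION ON A CIRCLE

Consider a circle with $n$ membranes at $x_1,\dots,x_n$, a time-independent force, and an ergodic switching sequence. For the moment let $n$ be even, so that the compartments $(x_i,x_{i+1})$ belong alternately to $\Omega_\pm$. In the stationary state, let $J$ be the flux through any one membrane. Let $A$ be the total rate of crossings, counting all membranes and both directions, and set $\Delta=n|J|/A$. The factors $\pi_\pm$ cancel around the circle, so that

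$$
\mathcal I^*_{\rm int}=J\sum_i\ln\frac{p(x_i^-)}{p(x_i^+)},
$$

where $x_i^\mp$ now denote the left and right sides of $x_i$.

For exponential thresholds, this equals $2J\sum_i\operatorname{artanh}(J/B_i)$, where $B_i$ is the crossing rate at $x_i$. Convexity then gives a bound of the familiar type [11],

$$
\mathcal I^*_{\rm int}\ge2n|J|\operatorname{artanh}\Delta\ge \frac{2(nJ)^2}{A}. \tag{9}
$$

Our third result replaces Eq. (9). *For every such switching sequence, force and arrangement of membranes,*

$$
\boxed{\ \mathcal I^*_{\rm int}\ \ge\ n|J|\,\ln\!\left(\frac{2\operatorname{artanh}\Delta}{\Delta}-1\right)\ \ge\ \frac23\,\frac{(n|J|)^3}{A^2}.\ } \tag{10}
$$

*The first inequality is optimal for every $n$ and every $\Delta\in(0,1)$. The constant $2/3$ is also optimal.*

### A. Stationary state in local time

Passing from real time to local time multiplies $J$, $A$, $\mathcal I^*_{\rm int}$ and the boundary densities by a common constant. We may therefore measure all of them per unit local time.

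Given $\xi$, the membrane at which local time is accumulating evolves as a Markov chain. Call compartment $i$ active if it lies in $\Omega_{\xi(\ell)}$, and let $\chi_i$ be the indicator of this event. Across an active compartment, the chain jumps from $i$ to $i+1$ at a rate $\alpha_i>0$, and back at a rate $\beta_i>0$. Explicitly, $\alpha_i=Dh_i'(x_i)$ and $\beta_i=Dh_i'(x_{i+1})$, where $h_i$ is the probability of reaching the right end before the left.

Let $y_i(\ell)$ be the occupation probabilities given $\xi$, and put $f_i=\alpha_iy_i-\beta_iy_{i+1}$. Then

$$
y_i'=\chi_{i-1}f_{i-1}-\chi_if_i,\qquad 
f_i'=\begin{cases}-(\alpha_i+\beta_i)f_i,&\chi_i=1,\\ \alpha_if_{i-1}+\beta_if_{i+1},&\chi_i=0.\end{cases} \tag{11}
$$

The transition matrix over $n$ consecutive runs has positive entries. By recurrence, the past contains infinitely many disjoint blocks of $n$ runs whose entries exceed a fixed positive number. Starting at $\ell=-\infty$ therefore gives a unique stationary solution, independent of the initial vector.

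Choose as initial vector the stationary law of the chain with all compartments active. Its currents $f_i$ are all equal, and we orient the circle so that they are nonnegative. Equation (11) preserves this property, so $f_i\ge0$ in the stationary state. In particular, $y_{i+1}/y_i\le\alpha_i/\beta_i$. Since these ratios multiply to one, they are also bounded away from zero.

Averaging over $\xi$, we have

$$
J=\langle\chi_if_i\rangle,\qquad p(x_i^+)=\langle\chi_iy_i\rangle,\qquad p(x_{i+1}^-)=\langle\chi_iy_{i+1}\rangle .
$$

There is nothing to prove if $J=0$, so we take $J>0$.

### B. Derivation of the bound

Introduce the flux-weighted average $[G]_i=\langle\chi_if_iG\rangle/J$. For compartment $i$, let $w=y_{i+1}/(y_i+y_{i+1})$ and $\zeta=\ln[w/(1-w)]$. We need three properties of this average.

First, the Cauchy–Schwarz inequality gives

$$
J[e^\zeta]_i=\Big\langle\chi_i\Big(\alpha_iy_{i+1}-\beta_i\frac{y_{i+1}^2}{y_i}\Big)\Big\rangle
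\le\alpha_ip(x_{i+1}^-)-\beta_i\frac{p(x_{i+1}^-)^2}{p(x_i^+)}=J\,\frac{p(x_{i+1}^-)}{p(x_i^+)}.
$$

Hence

$$
\mathcal I^*_{\rm int}\ge J\sum_i\ln[e^\zeta]_i. \tag{12}
$$

Second, Eq. (11) shows that $\sum_iy_i\ln y_i$ has derivative $\sum_i\chi_if_i\ln(y_{i+1}/y_i)$. Stationarity then implies

$$
\sum_i[\zeta]_i=0. \tag{13}
$$

Third, during an active run the sum $s=y_i+y_{i+1}$ is constant and $f_i\,d\ell=s\,dw\geq0$. Each run thus passes through each value of $w$ at most once. The rate of entry into compartment $i$ is $A_i=\nu\langle s\rangle_{\rm run}$, with $\sum_iA_i=A$. It follows that, under $[\cdot]_i$, the variable $w$ has a density bounded by $A_i/J$. This density vanishes near $0$ and $1$.

We compare it with a uniform density of height $A_i/J$ on an interval inside $(0,1)$. By continuity, the interval can be placed so that $\zeta$ has the same mean. Subtract from $e^\zeta$ the affine function of $\zeta$ that agrees with it at the two endpoints. The remainder is nonpositive inside the interval and nonnegative outside, and so is the true density minus the uniform one. Consequently, the replacement can only decrease $[e^\zeta]_i$.

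On this interval, write $w:(1-w)=(v_i+\theta):(u_i-\theta)$ with $|\theta|\le\frac12$. Here $u_i,v_i>\frac12$ and $u_i+v_i=A_i/J$. Define

$$
h(u)=\int_{-1/2}^{1/2}\ln(u+\theta)\,d\theta,\qquad \Lambda(u)=\frac1{h'(u)},\qquad U=h(u),\quad V=h(v).
$$

Direct integration gives

$$
[\zeta]_i=V_i-U_i,\qquad 
\ln[e^\zeta]_i\ge H(U_i,V_i),\qquad H:=\ln\big(v+u-\Lambda(u)\big)-\ln\Lambda(u). \tag{14}
$$

The function $H$ is jointly convex in $(U,V)$. To see this, set $u=\frac12\coth\tau$. Then $\Lambda=1/(2\tau)<u$, and $\tau$ decreases with $U$. Using $d/dU=\Lambda\,d/du$, we find

$$
\frac{d\ln u}{dU}=\frac{\tanh\tau}{\tau},\qquad 
\frac{d(-\ln\Lambda)}{dU}=-\frac{\sinh^2\tau}{\tau^2},\qquad 
\frac{d\ln(u-\Lambda)}{dU}=-\frac{(\sinh^2\tau-\tau^2)/\tau^4}{(\tau\coth\tau-1)/\tau^2}.
$$

All three derivatives decrease with $\tau$. For the last one, the numerator is a power series with positive coefficients, and the denominator equals $\sum_{l\ge1}2/(\tau^2+l^2\pi^2)$. Thus $\ln v$, $-\ln\Lambda(u)$ and $\ln(u-\Lambda(u))$ are convex in their respective variables $V$ and $U$. A sum of log-convex functions is log-convex, so $H$ is convex.

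By Eq. (13), the $U_i$ and the $V_i$ have the same arithmetic mean. Write it as $h(\bar u)$, with $\bar u=\frac12\coth\bar\tau$. Equations (12) and (14) and Jensen's inequality yield

$$
\mathcal I^*_{\rm int}\ge nJ\,H(h(\bar u),h(\bar u))=nJ\ln(2\bar\tau\coth\bar\tau-1).
$$

Since $h$ is increasing and concave, $\bar u\le\sum_i(u_i+v_i)/2n=1/(2\Delta)$. That is, $\bar\tau\ge\operatorname{artanh}\Delta$. The function $\tau\coth\tau$ is increasing, which proves the first inequality in Eq. (10). The second follows by comparing coefficients:

$$
1+\sum_{l\ge1}\frac{2\Delta^{2l}}{2l+1}\ \ge\ e^{2\Delta^2/3}.
$$

For odd $n$, let the particle cross at every jump of $\xi$. Lift it to a circle of twice the length, choosing the overall sign of $\xi$ by a fair coin. This leaves $A$, $nJ$ and $\mathcal I^*_{\rm int}$ unchanged, and the argument above, which uses only stationarity, applies.

The bulk dynamics entered only through the rates $\alpha_i,\beta_i$. Equation (10) therefore also holds with stochastic resetting inside the compartments, and covers the single-membrane example of Ref. [2].

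### C. Optimality

Take identical compartments of length $a$, a constant force $F>0$, and independent thresholds with common law $\psi$ and mean $m$. Let $\lambda=\alpha+\beta$ and $\delta=\alpha-\beta$, so that $\delta/\lambda=\tanh(Fa/2T)$.

Given $\xi$, let $\eta$ be the probability of being at the right end of the occupied compartment minus that of being at the left end. It satisfies $\eta'=\delta-\lambda\eta$ within runs and changes sign at each switch. Therefore $(\xi\eta)'=\delta\xi-\lambda\xi\eta$, and $\langle\eta\rangle=\delta\widetilde C(\lambda)$. We also have $nJ=(\delta-\lambda\langle\eta\rangle)/2$ and $A=1/m$. Equation (8) then gives

$$
\Delta=\frac\delta\lambda\,\frac{1-\widetilde\psi(\lambda)}{1+\widetilde\psi(\lambda)},\qquad 
\mathcal I^*_{\rm int}=2nJ\operatorname{artanh}\!\left(\frac\delta\lambda-\frac{2\Delta}{m\lambda}\right). \tag{15}
$$

Exponential thresholds give equality in the first bound of Eq. (9). Deterministic thresholds give $\Delta=(\delta/\lambda)\tanh(m\lambda/2)$. In the latter case, let $F\to\infty$ and adjust $m$ to keep $\Delta$ fixed. Then $m\lambda/2\to\operatorname{artanh}\Delta$, and

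$$
\frac{\mathcal I^*_{\rm int}}{nJ}\to2\operatorname{artanh}\!\left(1-\frac{\Delta}{\operatorname{artanh}\Delta}\right)=\ln\!\left(\frac{2\operatorname{artanh}\Delta}{\Delta}-1\right).
$$

This proves optimality, and the limit $\Delta\to0$ does the same for the constant $2/3$. At small $\Delta$, the minimum is a fraction $\Delta/3$ of the Markovian one. Hence no positive multiple of the quadratic bound (9) survives with memory.

## IV. TIME REVERSAL OF STOCHASTIC TRAJECTORIES

We return to the general setting of Sect. II and begin with an estimate. Choose a function $\varphi$ that is smooth on each side, has bounded support, and satisfies $\varphi=0$ and $\mathbf n\cdot\nabla\varphi=1$ on $\mathcal S$. Since $\varphi(X)$ does not jump at crossings, Itô's formula expresses $D\ell(t)$ as a bounded term plus a martingale with bounded quadratic variation. Thus

$$
\mathbb E\,e^{c\ell(t)}\le C(c,t)<\infty\quad\text{for all }c>0, \tag{16}
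$$

uniformly in the starting point and in $\xi$. In particular, crossings cannot accumulate.

### A. Force-free trajectories

Let $\mathcal R^\mu$ be the joint measure of the path on $[0,t]$ and the sequence $\xi$, for $F=0$ and initial measure $dx\,\mu(d\xi)$. Let $\widehat\mu$ be the law of $\xi(-z)$. We claim that

$$
(X,\xi)\mapsto\big(X(t-\cdot),\,\xi(\ell(t)-\cdot)\big)\quad\text{maps }\mathcal R^\mu\text{ to }\mathcal R^{\widehat\mu}. \tag{17}
$$

We use two standard properties of reflected BM on one side $\Omega$ [13]. Let $B^t_{xx'}$ be its bridge measure, with total mass equal to the Neumann heat kernel. First, reversal maps $B^t_{xx'}$ to $B^t_{x'x}$. Second, for path functionals $G\ge0$,

$$
\mathbb E_x\!\int_0^\infty\! G(X_{[0,t]})\,dt=\int_0^\infty\! dt\!\int_\Omega\! dx'\,B^t_{xx'}[G],\qquad 
\mathbb E_x\!\int_0^\infty\! G(X_{[0,t]})\,d\ell(t)=\int_0^\infty\! dt\!\int_{\mathcal S}\! dy\,B^t_{xy}[G].
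$$

With $\mathcal T_a=\inf\{t:\ell(t)>a\}$, define three measures on path segments:

$$
\begin{aligned}
\mathsf I_a[G]&=\int_\Omega dx\,\mathbb E_x\int 1\{\ell(t)<a\}\,G(X_{[0,t]})\,d\ell(t),\\
\mathsf M_a[G]&=\int_{\mathcal S}dy\,\mathbb E_y\big[G(X_{[0,\mathcal T_a]});\ \mathcal T_a<\infty\big],\\
\mathsf F_a[G]&=\int_{\mathcal S}dy\,\mathbb E_y\int 1\{\ell(t)<a\}\,G(X_{[0,t]})\,dt.
\end{aligned}
$$

Reversal preserves the local time of a segment, so the bridge formulas show that it exchanges $\mathsf I_a$ and $\mathsf F_a$. They also show that $\int\phi(a)\mathsf M_a\,da$ is invariant for every $\phi\ge0$. Hence $\mathsf M_a$ is invariant for almost every $a$, and then for all $a>0$ by right continuity of $\mathcal T_a$.

Now fix $\xi$, and start reading it from a point $z$. Integrate over $z$, over $x\in\Omega_{\xi(z)}$ and over the duration, all with Lebesgue measure. The trajectories that visit consecutive runs of lengths $a_0,\dots,a_N$, $N\ge1$, have measure

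$$
\mathsf I_{a_0}\mathsf M_{a_1}\cdots\mathsf M_{a_{N-1}}\mathsf F_{a_N}.
$$

Here each factor after the first starts at the endpoint of its predecessor, in place of the integral over $dy$.

Reverse the first factor, which produces $dy$ at the first junction. Invariance of the $\mathsf M_a$ moves this $dy$ through the successive junctions, until it reaches the last factor. The result is $\mathsf I_{a_N}\mathsf M_{a_{N-1}}\cdots\mathsf M_{a_1}\mathsf F_{a_0}$, which is the measure for the sequence read backwards. Paths without a crossing are handled directly by bridge symmetry. Since reversal preserves duration, the identity holds for almost every $t$, and for all $t$ by path continuity.

Finally, average over $\mu$. By stationarity, the reading point factors out with Lebesgue measure, independently of the path and the recentered sequence. This is true whether we use the initial or the final reading point. Removing that factor proves Eq. (17).

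Omitting the last segment in the same calculation gives a further fact. Under $\mathcal R^\mu$, crossings in each direction have intensity $\nu\,dy\,dt$. The path traced back from a crossing at $(y,t)$ is the force-free process started at $y$, reading $\xi$ backwards from a jump.

### B. Total entropy

By Girsanov's theorem, the driven process has density $\rho(X(0),\omega_0,0)Z_b$ with respect to $\mathcal R^\mu$. In Stratonovich form,

$$
\ln Z_b=\frac1{2D}\int_0^tb\circ dX-\int_0^t\Big(\frac{|b|^2}{4D}+\frac{\nabla\cdot b}{2}\Big)ds-\frac12\int_0^tb\cdot\mathbf n\,d\ell. \tag{18}
$$

When the path and the protocol are reversed, the first term changes sign and the others are unchanged. For an uncorrelated initial state, Eq. (17) therefore gives the ratio

$$
\frac{q(X(0),0)}{q(X(t),t)}\exp\Big(\frac1D\int_0^tb\circ dX\Big).
$$

This depends on the particle path alone, so it is also the ratio of the two laws of $X$. Equation (6) follows.

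### C. Interfacial entropy

Let $\widehat{\mathbb E}_{x,\xi}$ refer to the process $Y(s)$ that starts at $x$, has drift $-b(\cdot,t-s)$, and reads $\xi$ backwards from zero. Define the weight

$$
\Gamma(s)=\exp\Big(-\int_0^s\nabla\cdot b\,ds'-\int_0^sb\cdot\mathbf n\,d\ell\Big)
$$

along $Y$, with $b$ evaluated at time $t-s'$. Equation (18) shows that $Z_b$ equals $\Gamma(t)$ times the Girsanov weight of $Y=X(t-\cdot)$. Combining this with Eq. (17), we obtain

$$
\langle G\rangle=\int dx\,\mu(d\xi)\ \widehat{\mathbb E}_{x,\xi}\big[\Gamma(t)\,\rho_0\,G\big]. \tag{19}
$$

Here $(x,\xi)$ is the state at time $t$, and $\rho_0$ is the initial density evaluated at the end of the backward path.

Equations (16) and (19) imply that $\rho$ remains bounded, and locally bounded away from zero, uniformly on finite time intervals. Tracing back from a crossing in the same way shows that the crossing intensities, and hence $j$, are bounded functions.

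Next, solve the backward Kolmogorov equation on one side with reflecting boundary conditions, and extend the solution by zero to the other side. Apply Itô's formula to this function of $X$. Apart from a martingale, only the crossings contribute. Thus $p$ is the reflected evolution of $p(\cdot,0)$ plus a single-layer potential with bounded density $j$. In particular, $p$ is continuous up to $\mathcal S$ for $t>0$.

By Eq. (19) for a sequence without jumps, the Green's function in this representation is the $\Gamma$-weighted transition density of the reflected process $Y$. The Markov property then shows that

$$
p(Y(s),t-s)\Gamma(s)+\int_0^s\Gamma\,j\,d\ell
$$

is a martingale between crossings. By the product rule, $p\,\Gamma\exp\big(\int_0^s(j/p)\,d\ell\big)$ is a local martingale between crossings.

Let $S^{\rm int}_{[t-s,t]}$ be the part of Eq. (3) accumulated in the forward interval $[t-s,t]$, and set

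$$
M(s)=q(Y(s),t-s)\,\Gamma(s)\,\exp\big(-S^{\rm int}_{[t-s,t]}\big).
$$

At a crossing of $Y$, the factor $q$ changes from $q^{\rm after}$ to $q^{\rm before}$, while the exponential is multiplied by $q^{\rm after}/q^{\rm before}$. The jumps cancel, so $M$ is a local martingale on the whole interval.

The bounds above give $M\le C e^{C(\ell(t)+N)}$, where $N$ is the number of crossings. For almost every fixed $\xi$, Birkhoff's theorem gives $N\le c(\xi)(1+\ell(t))$. Equation (16) therefore makes $M$ a true martingale, and

$$
\widehat{\mathbb E}_{x,\xi}\big[q(Y(t),0)\,\Gamma(t)\,e^{-S^{\rm int}(t)}\big]=q(x,t).
$$

Substituting into Eq. (19) shows that, for any $g\ge0$,

$$
\big\langle g(X(t),\omega_t)\,e^{-S^{\rm int}(t)-k(0)}\big\rangle=\int g(x,\omega)\,q(x,t)\,dx\,\mu(d\omega). \tag{20}
$$

The choices $g=1$ and $g=\rho/q$ give the two fluctuation relations in Eq. (4).

The sum in Eq. (3) has mean $\int_0^t\mathcal I_{\rm int}\,ds$, by the definition of $\mathcal J$. Local time accumulates on the two sides with intensities $p^\pm dy\,ds$. Hence the integral in Eq. (3) has mean $\int_0^t\int_{\mathcal S}(\mathcal J-\mathcal J)\,dy\,ds=0$, which completes Eq. (4).

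Jensen's inequality now gives Eq. (5) for $s=0$, and shows that $\mathcal K(t)$ is finite. The state at any later time $s$ satisfies the same hypotheses as the initial state, so restarting there gives the general case.

## V. DISCUSSION

In this paper we strengthened the interfacial second law of Ref. [2] from an inequality for Markovian membranes to an exact fluctuation relation for membranes with arbitrary stationary memory. The instantaneous rate can become negative, but only by drawing on correlations between the particle and its upcoming thresholds. We also established the path probability representation of the total entropy. On a circle, we found the exact minimum of the interfacial entropy production at a given current and crossing rate. It is cubic at small current and is approached by deterministic thresholds.

The quantity $\mathcal I_{\rm int}$ measures the free energy that the particle loses at the membrane, divided by $T$. It excludes both the bulk dissipation and any cost of the mechanism that generates the thresholds, which may be large for a nearly deterministic sequence. Including that cost in Eq. (10) is one direction for future work.

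We have proved the cubic bound only for stationary states in one dimension. Our analysis also does not cover thresholds with infinite mean, switching rules that depend on the point of contact, or gates that evolve in real time [14].
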